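\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{url}
\usepackage[colorlinks=true]{hyperref}

\allowdisplaybreaks

\newcommand{\ud}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Hps}{\mathcal{H}^{s,p}_{FIO}(\Rn)}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

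\title[Local smoothing via the X-ray transform]{Local smoothing in Hardy spaces for Fourier integral operators via the X-ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Rozendaal's local smoothing estimates for initial data in the Hardy spaces for Fourier integral operators. It covers all dimensions, all $2<p<\infty$, and all homogeneous phases whose Hessian has maximal rank. The original proof quotes the decoupling theorem of Bourgain and Demeter. We derive the required $\ell^{p}$-decoupling inequality from an elementary bound for the X-ray transform, with no multilinear estimates, no broad--narrow analysis and no induction on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the regularity gained by averaging a solution of the wave equation on $\Rn$ in time. For $2\leq p\leq\infty$, put
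\[
s(p):=\frac{n-1}{2}\Big(\frac{1}{2}-\frac{1}{p}\Big)\quad\text{and}\quad d(p):=\max\Big(s(p),2s(p)-\frac{1}{p}\Big).
\]
The two terms in the maximum agree at $p=2(n+1)/(n-1)$. At a fixed time, $e^{it\sqrt{-\Delta}}$ loses $2s(p)$ derivatives on $L^{p}(\Rn)$ for $2<p<\infty$, by work of Peral \cite{Peral80} and Miyachi \cite{Miyachi80}. Sogge \cite{Sogge91} conjectured that averaging in time recovers almost $1/p$ derivatives when $p\geq 2n/(n-1)$. Wolff \cite{Wolff00} introduced decoupling inequalities to attack this problem, and the sharp inequalities of Bourgain and Demeter \cite{BD15} show that
\begin{equation}\label{eq:classical}
\Big(\int_{0}^{1}\|e^{it\sqrt{-\Delta}}f\|_{L^{p}(\Rn)}^{p}\ud t\Big)^{1/p}\leq C\|f\|_{W^{d(p)+\veps,p}(\Rn)}
\end{equation}
for each $\veps>0$. The conjecture was settled for $n=2$ in \cite{GWZ20}, and a proof in all dimensions has recently been announced in \cite{OpenAI26} (see also \cite{Wang26}).

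\subsection*{Main results}

Rozendaal \cite{Rozendaal22} strengthened \eqref{eq:classical} using the Hardy spaces for Fourier integral operators $\Hps$ of Smith \cite{Smith98} and Hassell, Portal and Rozendaal \cite{HPR20} (see Definition \ref{def:HpFIO}). Our purpose is to give an elementary proof of his theorem.

\begin{theorem}\label{thm:wave}
For all $2<p<\infty$ and $\veps>0$ there is a $C>0$ such that every $f\in\HT^{d(p)-s(p)+\veps,p}_{FIO}(\Rn)$ satisfies
\[
\Big(\int_{0}^{1}\|e^{it\sqrt{-\Delta}}f\|_{L^{p}(\Rn)}^{p}\ud t\Big)^{1/p}\leq C\|f\|_{\HT^{d(p)-s(p)+\veps,p}_{FIO}(\Rn)}.
\]
\end{theorem}

We prove the general form of this result, \cite[Theorem 4.4]{Rozendaal22}, as Theorem \ref{thm:main}. There $|\xi|$ is replaced by any smooth real phase which is homogeneous of degree $1$ and whose Hessian has rank $n-1$, with arbitrary signature. It is shown in \cite{Rozendaal22} that the exponent $d(p)-s(p)$ cannot be lowered, and that the space of initial data is strictly larger than the one in \eqref{eq:classical}. For $p\geq2(n+1)/(n-1)$ the theorem therefore goes beyond Sogge's conjecture.

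The proof in \cite{Rozendaal22} uses interpolation, duality and invariance properties of $\Hps$ to identify its norm, on dyadic frequency annuli, with the right-hand side of the $\ell^{p}$-decoupling inequality for the cone. That inequality carries the difficulty of the theorem, and it is taken from \cite{BD15,BD17}. The later variants and extensions in \cite{RS22,LRSY22,HPRY23} also take decoupling as an input. In turn, the proof in \cite{BD15,BD17} rests on the multilinear theory of Bennett, Carbery and Tao \cite{BCT06} and on the broad--narrow method of Bourgain and Guth \cite{BG11}. It needs an induction on the dimension, which for indefinite Hessians has to deal with degenerate hyperplane sections, and a second iteration to pass from hypersurfaces to cones.

Other proofs of decoupling are known in low dimensions. For the parabola, which corresponds to $n=2$, see \cite{GLYZ21,GMW24,CDW26}. Oh \cite{Oh25} showed that the restriction conjecture for the elliptic or hyperbolic paraboloid in $\R^{k}$ implies $\ell^{p}$-decoupling in $\R^{2k-1}$, which gives a simple proof in $\R^{3}$.

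We use none of these results, and of $\Hps$ we need only the definition. The tools that we take for granted are the inequalities of H\"older, Young and Bernstein, Plancherel's theorem, and Riesz--Thorin interpolation.

\subsection*{Idea behind the proof of Theorem \ref{thm:wave}}

Let $p=2(n+1)/(n-1)$, and let $F$ have Fourier support near a radially thin piece of the cone. Write $F_{\theta}$, $\theta\in\D_{k}$, for its parts in sectors of aperture $2^{-k}$. The main step, Lemma \ref{lem:square}, is the inequality
\begin{equation}\label{eq:idea}
\bigg(\int\Big(\sum_{\theta\in\D_{k}}|F_{\theta}|^{2}\Big)^{p/2}\bigg)^{2}\lesssim\Big(4^{k}\sum_{\theta\in\D_{k}}\int|F_{\theta}|^{p}\Big)\int\Big(\sum_{\theta\in\D_{2k}}|F_{\theta}|^{2}\Big)^{p/2}.
\end{equation}
The first factor on the right is the $\ell^{p}$-decoupling sum with its sharp constant. Applying \eqref{eq:idea} for $k=1,2,4,\ldots$ gives decoupling in a few lines.

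This pattern of doubling the scale, with local $L^{2}$ orthogonality at each step, is due to Bourgain and Demeter \cite{BD15,BDguide}. They apply it to a geometric mean of $n$ transverse square functions, and the broad--narrow analysis is needed to return from there to a linear estimate. Our observation, which we have not found in the literature, is that \eqref{eq:idea} needs no transversality. Each $|F_{\theta}|^{2}$ is essentially constant along line segments in one direction, so the left-hand side is controlled by the adjoint of the X-ray transform. The classical $L^{(n+1)/2}\to L^{n+1}$ bound for that transform \cite{Drury83,Christ84} has exactly the exponents required, and it follows from H\"older's inequality and a change of variables.

Radial localization is also used to pass from hypersurfaces to cones in \cite{PS07,BD15}. Here it requires no second iteration, since we need \eqref{eq:idea} only for $k$ bounded in terms of $\veps$.

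\subsection*{Organization}

In Section \ref{sec:Hardy} we recall the definition of $\Hps$. Section \ref{sec:square} contains the proofs of \eqref{eq:idea} and of the decoupling inequality. The local smoothing estimates are deduced in Section \ref{sec:main}.

\subsection*{Notation}

The dimension $n\geq2$ is fixed, and $\Z_{+}=\{0,1,2,\ldots\}$. We set $\lb\xi\rb=(1+|\xi|^{2})^{1/2}$ and $\hat{\xi}=\xi/|\xi|$, and we split $\xi=(\xi',\xi_{n})\in\R^{n-1}\times\R$. The Fourier support of $f$ is the support of $\F f=\wh{f}$, and $a(D)$ is the Fourier multiplier with symbol $a$. An integral without a domain is taken over the whole space. By $X\lesssim Y$ or $X=O(Y)$ we mean that $|X|\leq CY$, with $C$ independent of the functions and scales involved, and $X\eqsim Y$ means that $X\lesssim Y\lesssim X$.

\section{Hardy spaces for Fourier integral operators}\label{sec:Hardy}

\subsection{Definitions}

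We use the same definition as \cite{Rozendaal22}. Let $\ph,\Psi\in C^{\infty}_{c}(\Rn)$ be radial and non-negative. Assume that $\ph$ is supported in the closed unit ball and equals $1$ near the origin, that $\Psi$ is supported in $\{1/2\leq|\xi|\leq2\}$, and that $\int_{0}^{\infty}\Psi(\sigma\xi)^{2}\frac{\ud\sigma}{\sigma}=1$ for $\xi\neq0$. Give $S^{n-1}$ its normalized surface measure. For $\w\in S^{n-1}$, put $\ph_{\w}(0):=0$ and
\[
\ph_{\w}(\xi):=\int_{0}^{4}\Psi(\sigma\xi)\,c_{\sigma}\,\ph\Big(\frac{\hat{\xi}-\w}{\sqrt{\sigma}}\Big)\frac{\ud\sigma}{\sigma},\qquad c_{\sigma}:=\Big(\int_{S^{n-1}}\ph\Big(\frac{e_{1}-\nu}{\sqrt{\sigma}}\Big)^{2}\ud\nu\Big)^{-1/2}.
\]
Finally, let $q\in C^{\infty}_{c}(\Rn)$ equal $1$ on $\{|\xi|\leq2\}$.

\begin{definition}\label{def:HpFIO}
Let $1<p<\infty$ and $s\in\R$. Then $\Hps$ is the space of $f\in\Sw'(\Rn)$ for which the following norm is finite:
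\[
\|f\|_{\Hps}:=\|q(D)\lb D\rb^{s}f\|_{L^{p}(\Rn)}+\Big(\int_{S^{n-1}}\|\ph_{\w}(D)\lb D\rb^{s}f\|_{L^{p}(\Rn)}^{p}\ud\w\Big)^{1/p}.
\]
\end{definition}

\subsection{Properties}

We need two standard facts about $\ph_{\w}$ (cf.~\cite[Remark 3.3]{Rozendaal21}).

\begin{lemma}\label{lem:phi}
Let $|\xi|>1/2$. Then $\ph_{\w}(\xi)=0$ unless $|\hat{\xi}-\w|\leq2|\xi|^{-1/2}$. Moreover, $m(\xi):=(\int_{S^{n-1}}\ph_{\w}(\xi)\ud\w)^{-1}$ satisfies $|\partial^{\alpha}m(\xi)|\lesssim|\xi|^{\frac{n-1}{4}-|\alpha|}$ for each $\alpha\in\Z_{+}^{n}$.
\end{lemma}
\begin{proof}
The first claim holds because $\Psi(\sigma\xi)=0$ for $\sigma>2/|\xi|$. By rotation invariance, $1/m(\xi)=\int_{0}^{4}\Psi(\sigma\xi)b(\sigma)\frac{\ud\sigma}{\sigma}$ for a function $b$ with $b(\sigma)\eqsim c_{\sigma}\sigma^{(n-1)/2}\eqsim\sigma^{(n-1)/4}$. Hence $1/m(\xi)\eqsim|\xi|^{-(n-1)/4}$ and $|\partial^{\alpha}(1/m)(\xi)|\lesssim|\xi|^{-(n-1)/4-|\alpha|}$, which gives the second claim.
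\end{proof}

\section{Square functions and decoupling}\label{sec:square}

Throughout the rest of the article, $r:=(n+1)/(n-1)$ and $r':=(n+1)/2$. These are conjugate exponents, $2r$ is the critical value of $p$, and
\begin{equation}\label{eq:r}
(n-1)r=n+1,\qquad(n-1)(r-1)=2.
\end{equation}

\subsection{Definitions}\label{subsec:def}

Cubes in $\R^{n-1}$ are half-open, with sides parallel to the axes. A cube $\theta$ has center $c_{\theta}$ and side length $\ell_{\theta}$, and $3\theta$ is the closed concentric cube of side length $3\ell_{\theta}$.

Fix a cube $Q$, and for $j\in\Z_{+}$ let $\D_{j}$ be its partition into cubes of side length $2^{-j}\ell_{Q}$. Fix $A\geq1$ and a real-valued $h\in C^{1}(3Q)$ such that
\begin{equation}\label{eq:bilip}
A^{-1}|\eta-\zeta|\leq|\nabla h(\eta)-\nabla h(\zeta)|\leq A|\eta-\zeta|\qquad(\eta,\zeta\in3Q).
\end{equation}
In this section, implicit constants depend only on $n$ and $A$. For a cube $\theta\subseteq Q$, the rescaled function
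\begin{equation}\label{eq:rescale}
h_{\theta}(\zeta):=\ell_{\theta}^{-2}\big(h(c_{\theta}+\ell_{\theta}\zeta)-h(c_{\theta})-\ell_{\theta}\nabla h(c_{\theta})\cdot\zeta\big)
\end{equation}
satisfies \eqref{eq:bilip} on $[-\frac{3}{2},\frac{3}{2}]^{n-1}$ with the same $A$. Given a radial width $\mu\in(0,1/4]$, set
\[
\Gamma_{\theta}:=\{(\lambda\eta,\lambda,\tau)\in\R^{n+1}\mid\eta\in3\theta,\ |\lambda-1|\leq\mu,\ |\tau-\lambda h(\eta)|\leq\ell_{\theta}^{2}\}.
\]

Let $N\in\Z_{+}$. We call $(F_{\theta})_{\theta\in\D_{N}}\subseteq\Sw(\R^{n+1})$ a \emph{family of width $\mu$} if each $F_{\theta}$ has Fourier support in $\Gamma_{\theta}$. For $j\leq N$ and $P\in\D_{j}$, let $F_{P}$ be the sum of the $F_{\theta}$ with $\theta\in\D_{N}$ and $\theta\subseteq P$. It has Fourier support in $\Gamma_{P}$, since $\Gamma_{\theta}\subseteq\Gamma_{P}$. For $j,k\in\Z_{+}$ with $j+k\leq N$, define
\[
S_{j,k}:=4^{j}\sum_{P\in\D_{j}}\int\Big(\sum_{\theta\in\D_{j+k},\,\theta\subseteq P}|F_{\theta}|^{2}\Big)^{r},\qquad E_{j}:=S_{j,0}=4^{j}\sum_{P\in\D_{j}}\int|F_{P}|^{2r}.
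\]
The inner sum in $S_{j,k}$ has $2^{k(n-1)}$ terms, so H\"older's inequality and \eqref{eq:r} give
\begin{equation}\label{eq:trivial}
2^{-k(n+1)}E_{j}\leq S_{j,k}\leq E_{j+k}.
\end{equation}
Our goal is to bound $E_{0}$ by a multiple of $2^{\veps N}E_{N}$.

\subsection{Properties}

The first lemma is a dual form of the X-ray estimate of Drury \cite{Drury83} and Christ \cite{Christ84}, also known as a Strichartz estimate for the kinetic transport equation \cite{CP96}. The proof combines Drury's parametrization of lines by pairs of points with a Carlson-type argument for the reverse Hardy--Littlewood--Sobolev inequality on $\R$ (cf.~\cite{CDDFH19}).

\begin{lemma}\label{lem:xray}
For every measurable $W:\R^{n-1}\times\R^{n-1}\to[0,\infty)$,
\[
\int_{\R}\int_{\R^{n-1}}\Big(\int_{\R^{n-1}}W(y+tv,v)\ud v\Big)^{r}\ud y\,\ud t\lesssim\Big(\int W^{r}\Big)^{1/2}\Big(\int W\Big)^{r/2}.
\]
\end{lemma}
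\begin{proof}
Let $0\leq u\in C_{c}(\R)$ with $I:=\int u>0$. Given $s\in\R$, choose $b>0$ such that $\int_{s-b}^{s+b}u=I/2$. Since $(n-1)r/r'=2$, H\"older's inequality on this interval and on its complement yields
\[
\frac{I}{2}\leq(2b)^{1/r}\Big(\int u^{r'}\Big)^{1/r'}\quad\text{and}\quad\frac{I}{2}\leq\Big(\frac{2}{b}\Big)^{1/r}\Big(\int|t-s|^{n-1}u(t)^{r'}\ud t\Big)^{1/r'}.
\]
Multiply these inequalities, so that $b$ cancels. Raise the result to the power $r'$, and average in $s$ against the probability density $u^{r'}/\int u^{r'}$. This gives
\[
I^{2r'}\lesssim\iint|t-s|^{n-1}u(t)^{r'}u(s)^{r'}\ud t\,\ud s.
\]

Now let $0\leq U\in C_{c}(\R^{n-1}\times\R)$ and $XU(y,v):=\int U(y-tv,t)\ud t$. Apply the last inequality to $u(t)=U(y-tv,t)$ and integrate in $(y,v)$. The map $(y,v)\mapsto(y-tv,y-sv)$ has Jacobian $|t-s|^{n-1}$, so $\int(XU)^{2r'}\lesssim(\int U^{r'})^{2}$. Since $\frac{1}{2r}+\frac{1}{2}+\frac{1}{2r'}=1$, it follows that
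\[
\iiint U(y,t)W(y+tv,v)\ud v\,\ud y\,\ud t=\int W\cdot XU\lesssim\|W\|_{L^{r}}^{1/2}\|W\|_{L^{1}}^{1/2}\|U\|_{L^{r'}}.
\]
Duality completes the proof.
\end{proof}

We come to the main step.

\begin{lemma}\label{lem:square}
There is a $K\geq1$, depending only on $n$ and $A$, such that
\[
S_{j,k}^{2}\leq KE_{j+k}S_{j,2k}
\]
whenever $j+2k\leq N$ and the family has width $\mu\leq4^{-k}$.
\end{lemma}
\begin{proof}
We may assume that $j=0$, since the general case follows by using each $P\in\D_{j}$ in place of $Q$ and applying the Cauchy--Schwarz inequality to the sum over $P$. The linear map
\[
(\xi',\lambda,\tau)\mapsto\Big(\frac{\xi'-\lambda c_{Q}}{\ell_{Q}},\ \lambda,\ \frac{\tau-\lambda h(c_{Q})-\nabla h(c_{Q})\cdot(\xi'-\lambda c_{Q})}{\ell_{Q}^{2}}\Big)
\]
sends the sets $\Gamma_{\theta}$ to those associated with $h_{Q}$ and $[-\frac{1}{2},\frac{1}{2})^{n-1}$, with the same $\mu$. The inequality is invariant under linear changes of variables, so we may also assume that $Q$ is this unit cube, $h(0)=0$ and $\nabla h(0)=0$. Then $|h|+|\nabla h|\lesssim1$ on $3Q$. With $\delta:=2^{-k}$ and $H:=\sum_{\theta\in\D_{2k}}|F_{\theta}|^{2}$, we have to show that
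\begin{equation}\label{eq:goal}
\int\Big(\sum_{\theta\in\D_{k}}|F_{\theta}|^{2}\Big)^{r}\lesssim\Big(\sum_{\theta\in\D_{k}}\int|F_{\theta}|^{2r}\Big)^{1/2}\Big(\delta^{-2}\int H^{r}\Big)^{1/2}.
\end{equation}

Write points of $\R^{n+1}$ as $(y,x_{n},t)$. By Cauchy--Schwarz in $x_{n}$, it suffices to prove \eqref{eq:goal} for each fixed $x_{n}$. So we regard the $F_{\theta}$ as functions of $(y,t)\in\Rn$, with Fourier support in the projection of $\Gamma_{\theta}$ to the $(\xi',\tau)$ variables. Fix a nonzero $\rho\in\Sw(\Rn)$ with Fourier support in the unit ball. For $z\in\Rn$, set
\[
\rho_{z}(y,t):=\rho(\delta^{2}(y,t)-z)\quad\text{and}\quad G_{\theta}:=\rho_{z}F_{\theta}.
\]
Because $\mu\leq\delta^{2}$, for $\theta\in\D_{k}\cup\D_{2k}$ one has
\begin{equation}\label{eq:support}
\supp(\wh{G_{\theta}})\subseteq\{(\eta,h(\eta))\mid\eta\in3\theta\}+B(0,O(\delta^{2})).
\end{equation}

By \eqref{eq:bilip}, the sets $V_{\theta}:=\nabla h(\theta)$, $\theta\in\D_{k}$, are disjoint and satisfy $|V_{\theta}|\eqsim\delta^{n-1}$. Define
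\[
W(y,v):=\sup_{t\in\R}|G_{\theta}(y-tv,t)|^{2}\qquad(\theta\in\D_{k},\ v\in V_{\theta}),
\]
and $W(y,v):=0$ for all other $v$. Then $|G_{\theta}(y,t)|^{2}\leq W(y+tv,v)$ for all $v\in V_{\theta}$, so
\begin{equation}\label{eq:pointwise}
\sum_{\theta\in\D_{k}}|G_{\theta}(y,t)|^{2}\lesssim\delta^{-(n-1)}\int W(y+tv,v)\ud v.
\end{equation}
For $v\in V_{\theta}$, the function $\eta\mapsto h(\eta)-v\cdot\eta$ has gradient $O(\delta)$ on $3\theta$, and therefore varies by $O(\delta^{2})$ there. By \eqref{eq:support}, so does $\tau-v\cdot\xi'$ on $\supp(\wh{G_{\theta}})$. Hence $t\mapsto G_{\theta}(y-tv,t)$ has Fourier support in an interval of length $O(\delta^{2})$, and Bernstein's inequality on $\R$ gives $W(y,v)^{a}\lesssim\delta^{2}\int|G_{\theta}(y-tv,t)|^{2a}\ud t$ for $a\in\{1,r\}$. Integrating in $y$ and $v$, we find that
\[
\int W^{a}\lesssim\delta^{n+1}\sum_{\theta\in\D_{k}}\int|G_{\theta}|^{2a}\qquad(a\in\{1,r\}).
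\]
Combine this with \eqref{eq:pointwise} and Lemma \ref{lem:xray}. By \eqref{eq:r}, the total power of $\delta$ is $-(n-1)r+(n+1)(1+r)/2=r$, so
\begin{equation}\label{eq:local}
\int\Big(\sum_{\theta\in\D_{k}}|G_{\theta}|^{2}\Big)^{r}\lesssim\Big(\sum_{\theta\in\D_{k}}\int|G_{\theta}|^{2r}\Big)^{1/2}\Big(\delta^{2}\sum_{\theta\in\D_{k}}\int|G_{\theta}|^{2}\Big)^{r/2}.
\end{equation}

The cubes in $\D_{2k}$ have side length $\delta^{2}$, so by \eqref{eq:support} the corresponding $G_{\theta}$ have boundedly overlapping Fourier supports. Plancherel's theorem, H\"older's inequality and $\int|\rho_{z}|^{2}\eqsim\delta^{-2n}$ now yield
\[
\Big(\delta^{2}\sum_{\theta\in\D_{k}}\int|G_{\theta}|^{2}\Big)^{r}\lesssim\Big(\delta^{2}\int|\rho_{z}|^{2}H\Big)^{r}\lesssim\delta^{2r-2n(r-1)}\int|\rho_{z}|^{2}H^{r}=\delta^{-2}\int|\rho_{z}|^{2}H^{r}.
\]
Insert this into \eqref{eq:local}, integrate over $z\in\Rn$, and apply Cauchy--Schwarz in $z$. Since $\int|\rho_{z}(y,t)|^{2a}\ud z=\int|\rho|^{2a}$ for all $(y,t)$, the result is \eqref{eq:goal}.
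\end{proof}

We can now prove the $\ell^{p}$-decoupling inequality at the critical exponent.

\begin{proposition}\label{prop:decoupling}
For each $\veps>0$ there are $\mu\in(0,1/4]$ and $C>0$, depending only on $n$, $A$ and $\veps$, such that for all $N\in\Z_{+}$ and every family $(F_{\theta})_{\theta\in\D_{N}}$ of width $\mu$,
\[
\int\Big|\sum_{\theta\in\D_{N}}F_{\theta}\Big|^{2r}\leq C2^{(2+\veps)N}\sum_{\theta\in\D_{N}}\int|F_{\theta}|^{2r}.
\]
\end{proposition}
\begin{proof}
Choose $J\in\N$ with $2^{J\veps/2}>2^{n+1}K$, and set $L:=2^{J}$ and $\mu:=4^{-L}$. Let $j\in\{0,\ldots,N\}$ maximize $2^{\veps j}E_{j}$. We may assume that $E_{j}>0$, and we claim that $j>N-L$.

Suppose not, and put $x_{k}:=(S_{j,k}/(KE_{j}))^{1/k}$ for $1\leq k\leq L$. By maximality, $E_{j+k}\leq2^{-\veps k}E_{j}$. Hence Lemma \ref{lem:square} gives $x_{k}\leq2^{-\veps/2}x_{2k}$ for $k\leq L/2$, while \eqref{eq:trivial} gives $x_{1}\geq(2^{n+1}K)^{-1}$ and $x_{L}\leq1$. It follows that
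\[
(2^{n+1}K)^{-1}\leq x_{1}\leq2^{-J\veps/2}x_{L}\leq2^{-J\veps/2},
\]
contrary to the choice of $J$. This proves the claim. Using \eqref{eq:trivial} with $k=N-j<L$, we conclude that $E_{0}\leq2^{\veps j}E_{j}\leq2^{\veps N}2^{L(n+1)}E_{N}$.
\end{proof}

\begin{remark}
Condition \eqref{eq:bilip} does not distinguish between definite and indefinite Hessians. Accordingly, the argument does not yield the stronger $\ell^{2}$-decoupling inequality of \cite{BD15}, which fails in the indefinite case and is not needed here.
\end{remark}

\section{Main results}\label{sec:main}

In this section, $\phi\in C^{\infty}(\Rn\setminus\{0\})$ is real-valued and positively homogeneous of degree $1$, and its Hessian $\partial^{2}_{\xi\xi}\phi$ has rank $n-1$ everywhere.

\subsection{A frequency-localized estimate}

In the following proof, the kernel bound is the usual one for the dyadic-parabolic decomposition \cite{SSS91}, and the last paragraph follows an argument from \cite[Section 2.2]{RS22}.

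\begin{proposition}\label{prop:localized}
Let $2<p<\infty$, $\veps>0$ and $s:=d(p)-s(p)+\veps$. Each $\nu\in S^{n-1}$ has an open neighborhood $\Omega_{\nu}\subseteq\Rn\setminus\{0\}$ such that, for every $\beta\in C^{\infty}_{c}(\Omega_{\nu})$,
\[
\Big(\int_{0}^{1}\|e^{it\phi(D)}\beta(D/R)f\|_{L^{p}(\Rn)}^{p}\ud t\Big)^{1/p}\lesssim R^{-\veps/2}\|f\|_{\Hps}
\]
uniformly in $R\geq1$ and $f\in\Hps$.
\end{proposition}
\begin{proof}
Choose orthonormal coordinates in which $\nu=e_{n}$, and set $h(\eta):=\phi(\eta,1)$, so that $\phi(\lambda\eta,\lambda)=\lambda h(\eta)$ for $\lambda>0$. By homogeneity, the last row and column of $\partial^{2}_{\xi\xi}\phi(e_{n})$ vanish. So the Hessian of $h$ at $0$ is invertible, and \eqref{eq:bilip} holds for some $A$ and some cube $Q$ centered at $0$ with $\ell_{Q}\leq1$. Take $\mu$ from Proposition \ref{prop:decoupling}, and set
\[
\Omega_{\nu}:=\{(\lambda\eta,\lambda)\mid|\eta|<\ell_{Q}/4,\ |\lambda-1|<\mu\}.
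\]

Let $N\in\Z_{+}$ satisfy $4^{N}\leq R<4^{N+1}$, so that $\ell_{Q}^{2}\leq R\ell_{\theta}^{2}\leq4$ for $\theta\in\D_{N}$. Fix $\chi\in C^{\infty}_{c}((-\frac{3}{4},\frac{3}{4})^{n-1})$ whose integer translates sum to $1$. With $m$ as in Lemma \ref{lem:phi}, define for $\theta\in\D_{N}$
\[
\chi_{\theta}(\xi):=\beta(\xi/R)\chi\Big(\frac{\xi'/\xi_{n}-c_{\theta}}{\ell_{\theta}}\Big),\qquad a_{\theta}(\xi):=R^{s-\frac{n-1}{4}}\lb\xi\rb^{-s}m(\xi)\chi_{\theta}(\xi).
\]
Then $\sum_{\theta}\chi_{\theta}=\beta(\cdot/R)$. We claim that
\begin{equation}\label{eq:kernel}
\|\F^{-1}(e^{it\phi}a_{\theta})\|_{L^{1}(\Rn)}\lesssim(1+|t|)^{n+1}\qquad(t\in\R).
\end{equation}
The left-hand side is unchanged by the linear substitution $\xi=R(\lambda c_{\theta}+\ell_{\theta}\zeta,\lambda)$. As a function of $(\zeta,\lambda)$, the symbol $a_{\theta}$ is supported in $[-1,1]^{n-1}\times[\frac{3}{4},\frac{5}{4}]$, and by Lemma \ref{lem:phi} each of its derivatives is bounded uniformly in $R$ and $\theta$. In the notation of \eqref{eq:rescale},
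\[
\phi(\xi)=R\lambda h(c_{\theta})+R\ell_{\theta}\nabla h(c_{\theta})\cdot\zeta+R\ell_{\theta}^{2}\lambda h_{\theta}(\zeta/\lambda).
\]
The first two terms are linear and only translate the kernel. The third has uniformly bounded derivatives on the support of $a_{\theta}$. Integrating by parts $n+1$ times proves \eqref{eq:kernel}.

Next, fix $g\in\Sw(\R)$ with $|g|\geq1$ on $[0,1]$ and $\supp(\wh{g})\subseteq[-\ell_{Q}^{2},\ell_{Q}^{2}]$. For arbitrary $f_{\theta}\in L^{p}(\Rn)$, put $F_{\theta}(x,t):=g(t)e^{it\phi(D)}a_{\theta}(D)f_{\theta}(x)$. We show that
\begin{equation}\label{eq:synthesis}
\Big\|\sum_{\theta\in\D_{N}}F_{\theta}\Big\|_{L^{p}(\R^{n+1})}\lesssim R^{d(p)+\veps/2}\Big(\sum_{\theta\in\D_{N}}\|f_{\theta}\|_{L^{p}(\Rn)}^{p}\Big)^{1/p},
\end{equation}
allowing for the moment all $2\leq p\leq\infty$, with a maximum over $\theta$ if $p=\infty$. By \eqref{eq:kernel}, $\|F_{\theta}\|_{L^{p}(\R^{n+1})}\lesssim\|f_{\theta}\|_{L^{p}(\Rn)}$. For $p=2$, where $d(p)=0$, \eqref{eq:synthesis} holds because the supports of the $a_{\theta}$ have bounded overlap. For $p=\infty$, where $d(p)=(n-1)/2$, it follows from the triangle inequality. For $p=2r$, where $d(p)=1/(2r)$, we may assume by density that $f_{\theta}\in\Sw(\Rn)$. Then
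\[
\wh{F_{\theta}}(\xi,\tau)=\wh{g}(\tau-\phi(\xi))a_{\theta}(\xi)\wh{f_{\theta}}(\xi)
\]
is smooth and supported in $R\Gamma_{\theta}$, and \eqref{eq:synthesis} follows from Proposition \ref{prop:decoupling} applied to the functions $F_{\theta}(\cdot/R)$. Since $d(p)$ is an affine function of $1/p$ on either side of $p=2r$, the Riesz--Thorin theorem gives \eqref{eq:synthesis} for the remaining $p$.

Finally, by Lemma \ref{lem:phi}, $\ph_{\w}\chi_{\theta}=0$ unless $\w$ lies in a cap $B_{\theta}\subseteq S^{n-1}$ of radius $O(R^{-1/2})$ around the direction of $(c_{\theta},1)$. These caps have bounded overlap and measure $O(R^{-(n-1)/2})$. Given $f\in\Hps$, choose
\[
f_{\theta}:=\int_{B_{\theta}}\ph_{\w}(D)\lb D\rb^{s}f\,\ud\w\in L^{p}(\Rn).
\]
The definition of $m$ shows that $\beta(D/R)f=R^{\frac{n-1}{4}-s}\sum_{\theta}a_{\theta}(D)f_{\theta}$, and H\"older's inequality gives
\[
\Big(\sum_{\theta\in\D_{N}}\|f_{\theta}\|_{L^{p}(\Rn)}^{p}\Big)^{1/p}\lesssim R^{-\frac{n-1}{2}(1-\frac{1}{p})}\|f\|_{\Hps}.
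\]
Now \eqref{eq:synthesis} yields the required estimate, because
\[
\tfrac{n-1}{4}-s+d(p)+\tfrac{\veps}{2}-\tfrac{n-1}{2}\big(1-\tfrac{1}{p}\big)=d(p)-s(p)-s+\tfrac{\veps}{2}=-\tfrac{\veps}{2}.\qedhere
\]
\end{proof}

\subsection{Main result}

It remains to sum over the frequencies. The case $\phi(\xi)=|\xi|$, $s=0$ of the following statement is Theorem \ref{thm:wave}.

\begin{theorem}\label{thm:main}
Let $\phi$ be as above, and let $2<p<\infty$, $s\in\R$ and $\veps>0$. There is a $C>0$ such that every $f\in\HT^{s+d(p)-s(p)+\veps,p}_{FIO}(\Rn)$ satisfies
\[
\Big(\int_{0}^{1}\|e^{it\phi(D)}f\|_{W^{s,p}(\Rn)}^{p}\ud t\Big)^{1/p}\leq C\|f\|_{\HT^{s+d(p)-s(p)+\veps,p}_{FIO}(\Rn)}.
\]
\end{theorem}
\begin{proof}
Replacing $f$ by $\lb D\rb^{s}f$, we may take $s=0$. Write $\gamma:=d(p)-s(p)+\veps$. Let $\psi_{0}\in C^{\infty}_{c}(\Rn)$ equal $1$ for $|\xi|\leq1$ and vanish for $|\xi|\geq2$, and set $\psi:=\psi_{0}-\psi_{0}(2\,\cdot)$. Then $\psi_{0}+\sum_{k\geq1}\psi(2^{-k}\cdot)=1$.

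By compactness and a partition of unity, $\psi$ is a finite sum of functions $\beta(\cdot/b)$, where $b\in[1/2,2]$ and $\beta\in C^{\infty}_{c}(\Omega_{\nu})$ for some $\nu\in S^{n-1}$. Proposition \ref{prop:localized}, with $R=2^{k}b$, therefore gives
\[
\sum_{k\geq1}\Big(\int_{0}^{1}\|e^{it\phi(D)}\psi(2^{-k}D)f\|_{L^{p}(\Rn)}^{p}\ud t\Big)^{1/p}\lesssim\sum_{k\geq1}2^{-k\veps/2}\|f\|_{\HT^{\gamma,p}_{FIO}(\Rn)}.
\]

For the low frequencies, let $t\in[0,1]$ and write
\[
e^{it\phi}\psi_{0}=\psi_{0}+\sum_{k\leq0}(e^{it\phi}-1)\psi(2^{-k}\cdot).
\]
The $k$-th term is a dilate of $(e^{it2^{k}\phi}-1)\psi$, which is $O(2^{k})$ together with each of its derivatives. Its kernel thus has $L^{1}$ norm $O(2^{k})$, and so $e^{it\phi(D)}\psi_{0}(D)$ is bounded on $L^{p}(\Rn)$, uniformly in $t\in[0,1]$. Since $\psi_{0}=\psi_{0}q^{2}$ and $\lb\cdot\rb^{-\gamma}q\in C^{\infty}_{c}(\Rn)$, we obtain
\[
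\|e^{it\phi(D)}\psi_{0}(D)f\|_{L^{p}(\Rn)}\lesssim\|q(D)\lb D\rb^{\gamma}f\|_{L^{p}(\Rn)}\leq\|f\|_{\HT^{\gamma,p}_{FIO}(\Rn)}.
\]
The triangle inequality completes the proof.
\end{proof}

\end{document}
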